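\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{pr}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title{On rank and spectral multiplicity\\ of von Neumann special flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a special flow over an ergodic interval exchange, under a piecewise absolutely continuous roof function with non-zero sum of jumps, never has local rank one.
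We also prove that over an irrational rotation the spectral multiplicity of such a flow is at most the number of discontinuities.
The spectrum is simple when there is one discontinuity and, for each rotation, for almost every position of any finite number of them.
\end{abstract}

\section{Introduction}

A von Neumann flow is a special flow whose roof function is piecewise smooth, with jumps that do not add up to zero.
Over irrational rotations these flows go back to \cite{vN32}, where they were shown to be weakly mixing; see \cite{ILM99} for piecewise absolutely continuous roofs.
They are not mixing \cite{Ko72}.
K.~Fr\k{a}czek and M.~Lema\'nczyk showed that their spectrum is singular \cite{FL04} and that they are not partially rigid \cite{FL06}.
For one discontinuity, non-isomorphism and spectral orthogonality results were obtained in \cite{KS2} and \cite{Sh}.

A.~Kanigowski and A.~Solomko \cite{KS} proved that a von Neumann flow over a rotation, under a $C^1$ roof with \emph{one} discontinuity, does not have local rank one.
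They expected the same for several discontinuities.
They also left open whether the spectral multiplicity is finite, which local rank one would have implied \cite{Ki}.
The problem of finding this multiplicity is Question~4 in the survey \cite{KL}.
The closest result known to us is due to M.~Guenais \cite{Gu}: the operator $g(x)\mapsto e^{2\pi i c\{x\}}g(x+\alpha)$ has multiplicity at most $|c|+1$.
For the flow, $c$ plays the role of the frequency and is unbounded.

Let $\cT$ be the special flow over an ergodic interval exchange $T$ under a function $f$ of bounded variation with $\inf f>0$.
Assume that $f$ has no singular continuous part and that its sum of jumps is not zero.
Our first result needs no other hypothesis; in particular, there may be infinitely many jumps.

\begin{tw}\label{thrank}
The flow $\cT$ is not of local rank one. Hence its rank is infinite.
\end{tw}

The second result answers the finiteness question of \cite{KS}.

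\begin{tw}\label{thmult}
If $T$ is an irrational rotation and $f$ has $k<\infty$ discontinuities, then the maximal spectral multiplicity of $\cT$ is at most $k$.
\end{tw}

Thus all the flows considered in \cite{KS} have simple spectrum. The same is true for typical flows with more discontinuities.

\begin{tw}\label{thsimple}
The spectrum of $\cT$ is simple in each of the following cases.
\begin{enumerate}[(a)]
\item $T$ is the rotation by any irrational $\alpha$, and the discontinuities $(\beta_1,\dots,\beta_k)$ of $f$ form a point of a certain set of full measure in $\T^k$, which depends only on $\alpha$ and $k$.
\item $T$ is a rotation of unbounded type, the discontinuities $\beta_1,\dots,\beta_k$ are arbitrary, and the jumps satisfy $\sum_l e_ld_{\beta_l}\neq0$ for all non-zero $(e_l)\in\{-1,0,1\}^k$.
\item $T$ belongs to a certain set of full measure of interval exchanges with a given irreducible permutation, and $f$ is absolutely continuous on each continuity interval of $T$ in $[0,1)$.
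\end{enumerate}
\end{tw}

We do not know whether \emph{every} von Neumann flow over a rotation has simple spectrum.

All the proofs rest on the fact that horizontal arcs are sheared in the flow direction at a linear rate.
In \cite{KS} this is applied to every pair of nearby points, which requires control of their visits to the discontinuity.
We need only one well chosen pair in a tower.
That pair forces a fixed part of the space to return close to itself at almost the same time, and this contradicts a variant of the estimate by which partial rigidity is excluded in \cite{FL06}.

For Theorem~\ref{thmult} we integrate by parts along the sheared arcs.
This is a well-known way to prove decay of correlations, see \cite{ILR93,FU12}.
In our case the boundary terms are as large as the correlations themselves.
The key observation is that, after a Laplace transform, each discontinuity contributes a bilinear form of \emph{rank one} (Proposition~\ref{propform}).
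On a component of multiplicity $k+1$ the correlation matrix is scalar, and a scalar matrix of size $k+1$ can be close to a matrix of rank $k$ only if it is small.
So correlations decay on this component, which the weak limits found in \cite{FL04} do not allow.
The argument is in the spirit of the commutator theorems in \cite{Pu}.
For Theorem~\ref{thsimple} we combine it with periodic approximation in the style of \cite{KaSt}.

\section{Basic definitions}

We write $\T=\R/\Z$, $\|x\|$ for the distance from $x$ to $\Z$, and $|A|$ for the Lebesgue measure of a subset of $\T$ or $\R$.
If $q$ is a continued fraction denominator of an irrational $\alpha$, then
\begin{equation}\label{cf}
\|j\alpha\|>\frac1{2q}\qquad\text{for }0<|j|<q.
\end{equation}
The number $\alpha$ has \emph{bounded type} if $\inf_{j\ge1}j\|j\alpha\|>0$. Otherwise it has \emph{unbounded type}, and $q\|q\alpha\|\to0$ along some sequence of denominators.

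\subsection{Special flows}

An \emph{interval exchange} is a bijection $T$ of $\T$ which is a rotation on each of finitely many arcs $[\beta,\beta')$ partitioning $\T$.
Throughout, $T$ is ergodic for Lebesgue measure.
Birkhoff sums are denoted by $h^{(n)}$, $n\in\Z$, so that $h^{(0)}=0$ and $h^{(n+1)}=h^{(n)}+h\circ T^n$.
By the mean ergodic theorem, every $h\in L^1(\T)$ with zero mean can be written as
\begin{equation}\label{cob}
h=g\circ T-g+h_1,\qquad g\text{ bounded},\quad \|h_1\|_{L^1}\text{ as small as we wish}.
\end{equation}

The \emph{special flow} $\cT=(T_t)_{t\in\R}$ under $f>0$ acts on $X=\{(x,s):0\le s<f(x)\}$ by
$$
T_t(x,s)=(T^nx,\;s+t-f^{(n)}(x)),\qquad f^{(n)}(x)\le s+t<f^{(n+1)}(x).
$$
It is ergodic for the Lebesgue measure $\mu$ on $X$.
We put $\dist((x,s),(x',s'))=\|x-x'\|+|s-s'|$.

\subsection{Von Neumann flows}

We take $f$ right continuous and call $d_\beta=f(\beta-)-f(\beta)$ its \emph{jump} at $\beta\in\T$.
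The standing assumptions say that the distributional derivative of $f$ on $\T$ is $f'\,dx-\sum_\beta d_\beta\delta_\beta$, where $f'\in L^1$, $\sum_\beta|d_\beta|<\infty$ and
$$
S:=\sum_\beta d_\beta=\int_\T f'\,dx\neq0.
$$
After rescaling time we have $\int f\,dx=1$. We fix constants with $0<L\le f\le M$; note that $L\le1\le M$.
Let $\Sigma\subset\T$ be the set of points where $T$ or $f$ is discontinuous.

\subsection{Systems of local rank one}

A \emph{tower} consists of a Borel set $B\subset X$, a finite measure $\nu$ on $B$ and a height $H>0$, such that $(b,t)\mapsto T_tb$ is injective on $B\times[0,H)$ and carries $\nu\otimes dt$ to the restriction of $\mu$ to its image.
The measure of the tower is $H\nu(B)$.
Given a finite partition $\cP$, the tower is \emph{$\eps$-monochromatic} if, for a proportion at least $1-\eps$ of the times $t\in[0,H)$, some atom of $\cP$ contains $T_tb$ for a $\nu$-proportion at least $1-\eps$ of the points $b$.

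\begin{df}
The flow has \emph{local rank one} if there is $\kappa>0$ such that for every finite partition and every $\eps>0$ there is an $\eps$-monochromatic tower of measure at least $2\kappa$.
\end{df}

Flows of local rank one in the sense of \cite{KS}, and in particular flows of finite rank, satisfy this definition.

\begin{lm}\label{lemtower}
If $\cT$ has local rank one, then for every $\delta>0$ there is a tower of measure at least $\kappa$ such that
\begin{equation}\label{close}
\int_0^H\dist(T_tb,T_tb')\,dt\le\delta H\qquad\text{for all }b,b'\in B.
\end{equation}
The heights of such towers tend to infinity as $\delta\to0$.
\end{lm}

\begin{proof}
Take a partition into sets of diameter at most $\delta/8$, with a marked point in each.
In an $\eps$-monochromatic tower, let $W(t)$ be the marked point of an atom containing the largest part of $T_tB$.
For small $\eps$ the mean of $\dist(T_tb,W(t))$ over the tower is at most $\delta/4$.
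So for at least half of the points $b$ its mean in $t$ is at most $\delta/2$. Keeping only these points gives \eqref{close}.

Now fix $b\in B$. By \eqref{close}, $\dist(T_tb',T_tb)\le2\delta$ on at least half of the tower.
The orbit segment of $b$ lies over at most $H/L+2$ points of $\T$. Hence $\kappa/2\le4\delta M(H/L+2)$.
\end{proof}

\subsection{Spectral multiplicity}

For $F,G\in L^2(X,\mu)$ define $\sigma_{F,G}$ by $\langle F\circ T_t,G\rangle=\int e^{it\xi}d\sigma_{F,G}(\xi)$. Its total variation is at most $\|F\|_2\|G\|_2$.
We write $\hat\sigma(t)=\int e^{it\xi}d\sigma(\xi)$.

\begin{df}
A probability measure $\sigma$ on $\R$ \emph{occurs $m$ times} if there are $F_1,\dots,F_m\in L^2(X,\mu)$ with $\sigma_{F_i,F_j}=\delta_{ij}\sigma$.
The \emph{maximal spectral multiplicity} is the supremum of the numbers $m$ for which such a $\sigma$ exists. The spectrum is \emph{simple} if it equals $1$.
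\end{df}

If $\sigma$ occurs $m$ times, then so does its normalized restriction to any set of positive measure.
If $m\ge2$, then $\sigma$ has no atoms, because the eigenvalues of an ergodic flow are simple.

When $\Sigma$ is finite, a \emph{test function} is a complex $C^1$ function on $\T\times\R$ with compact support in the open set $\{(x,s):x\notin\Sigma,\ 0<s<f(x)\}$. Test functions are dense in $L^2(X,\mu)$.

We always write $\lambda=\eps+i\tau$ with $0<\eps\le1$. For a function $G$ of $\lambda$ let
$$
\|G\|_{p,\eps}=\Bigl(\frac\eps\pi\int_\R|G(\eps+i\tau)|^p\,d\tau\Bigr)^{1/p},\qquad p=1,2.
$$
Then $\|G_1G_2\|_{1,\eps}\le\|G_1\|_{2,\eps}\|G_2\|_{2,\eps}$, and Plancherel's theorem gives
\begin{equation}\label{planch}
\Bigl\|\int_\R e^{-\lambda t}u(t)\,dt\Bigr\|_{2,\eps}^2=2\eps\int_\R e^{-2\eps t}|u(t)|^2\,dt.
\end{equation}
For bounded $u$ this is $O(1)$ if $u$ is supported in $[-M,\infty)$, and $O(\eps)$ if $u$ is supported in $[-M,M]$.

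\section{Proof of Theorem~\ref{thrank}}

Call an arc $J$ \emph{$(N,\gamma)$-sheared} if $T,\dots,T^N$ are rotations on $J$ and
\begin{equation}\label{shear}
|f^{(n)}(y)-f^{(n)}(x)-nS(y-x)|\le\gamma N|J|\qquad(x,y\in J,\ 0\le n\le N).
\end{equation}
Let $R(p,\rho)$ be the set of $x\in\T$ such that $|f^{(n)}(x)-p|\le\rho$ for some $n\in\Z$.
Part (ii) of the next proposition extends the estimate used in \cite[Section~7]{FL06}.

\begin{pr}\label{propshear}
\begin{enumerate}[(i)]
\item Let $0<\gamma<1$. For every sufficiently small $c>0$ and all large $N$, if $\T$ is cut into $\lceil N/c\rceil$ equal arcs, then those which are not $(N,\gamma)$-sheared have total length at most $\gamma$.
\item $\lim_{\rho\to0}\limsup_{p\to+\infty}|R(p,\rho)|=0$.
\end{enumerate}
\end{pr}

The arcs in (i) satisfy $c/2\le N|J|\le c$. We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thrank}]
Suppose that $\cT$ has local rank one, and put $\kappa'=\kappa L/(10M^2)$.
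By (ii) there are $\rho,p_0>0$ such that
\begin{equation}\label{noreturn}
|R(p,2\rho)|<\kappa'\qquad\text{for }p\ge p_0.
\end{equation}
Fix a positive $\gamma<\min\{\kappa/(4M),\,\kappa|S|/(80M)\}$, and then $c$ as in (i) with $(|S|+1)c\le\rho$.
Take a tower from Lemma~\ref{lemtower} with very small $\delta$, so that $H$ is large. Put $N=\lfloor H/(2M)\rfloor-1$.

\smallskip
\textit{Step 1: a sheared pair.}
The lower half $G=\{T_tb:b\in B,\ 0\le t<H/2\}$ of the tower has measure at least $\kappa/2$.
By (i), a part of $G$ of measure at least $\kappa/4$ lies over sheared arcs.
By Fubini's theorem there are a sheared arc $J$ and a height $s$ with $|\{x\in J:(x,s)\in G\}|\ge\kappa|J|/(4M)$.
Hence we find two points
$$
(x,s)=T_tb,\quad (x',s)=T_{t'}b'\quad\text{in }G,\qquad x,x'\in J,\quad |x'-x|\ge\frac{\kappa|J|}{5M}.
$$
Label them so that $p:=t'-t\ge0$. Let $\Delta_n=f^{(n)}(x')-f^{(n)}(x)$ and $\theta_n=p+\Delta_n$.

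Put $D=N|S||x'-x|$, so that $D\ge16\gamma N|J|$.
At most $N/4+1$ of the numbers $p+nS(x'-x)$, $1\le n\le N$, lie in $(-D/8,D/8)$.
By \eqref{shear} there is therefore a set $\mathcal N\subset\{1,\dots,N\}$ with at least $N/2$ elements such that
\begin{equation}\label{theta}
|\theta_n-p|\le\rho,\qquad|\theta_n|\ge\gamma N|J|\ge\gamma c/2\qquad(n\in\mathcal N).
\end{equation}

\smallskip
\textit{Step 2: the tower returns to itself.}
Let $U_n=f^{(n)}(x)-s+[0,L)$ and $U=\bigcup_{n\in\mathcal N}U_n$.
The intervals $U_n$, $1\le n\le N$, are disjoint and lie in $[0,H/2)$. The same holds for the intervals $U_n+\Delta_n$.
In particular $|U|\ge LN/2\ge LH/(5M)$.
For $u\in U_n$ the points $T_{t+u}b$ and $T_{t'+u+\Delta_n}b'$ lie at the same height, over $T^nx$ and $T^nx'$. So their distance is at most $|J|$.
Comparing any $b''\in B$ with $b$ and with $b'$ by means of \eqref{close}, we get
$$
\frac1{|U|}\sum_{n\in\mathcal N}\int_{U_n}\dist\bigl(T_{t+u}b'',\,T_{\theta_n}T_{t+u}b''\bigr)\,du\le\delta':=\frac{10M\delta}{L}+|J|.
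$$
Note that $\delta'\to0$ as $\delta\to0$.
The points $T_{t+u}b''$ with $u\in U$ and $b''\in B$ fill a set of measure at least $\kappa L/(5M)$.
By Markov's inequality, the points $z\in X$ with $\dist(z,T_{\theta_n}z)\le2\delta'$ for some $n\in\mathcal N$ have measure at least $\kappa L/(10M)$.
So they lie over a set $Y\subset\T$ with $|Y|\ge\kappa'$.

\smallskip
\textit{Step 3: the contradiction.}
For $w\in Y$ there are $j\in\Z$ and $n\in\mathcal N$ with
$$
\|T^jw-w\|+|f^{(j)}(w)-\theta_n|\le2\delta'.
$$
If $2\delta'<\min\{\rho,\gamma c/2\}$, then \eqref{theta} gives $j\ne0$ and $|f^{(j)}(w)-p|\le2\rho$.
Thus $Y\subset R(p,2\rho)$, and $p<p_0$ by \eqref{noreturn}.
It follows that each $w\in Y$ satisfies $\|T^jw-w\|\le2\delta'$ for some $0<|j|\le(p_0+2\rho)/L$.
Almost no point is periodic for $T$, so the measure of the set of such $w$ tends to $0$ with $\delta'$.
This contradicts $|Y|\ge\kappa'$.
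\end{proof}

\subsection{Proof of Proposition~\ref{propshear}}

(i) Choose a finite set $\Sigma_0$ containing the discontinuities of $T$, such that the measure $\zeta=\sum_{\beta\notin\Sigma_0}|d_\beta|\delta_\beta$ has mass less than $\gamma^2/4$.
Let $c\le\gamma/(2\#\Sigma_0+2)$.
The arcs which meet $\bigcup_{0\le i<N}T^{-i}\Sigma_0$ have total length at most $c\,\#\Sigma_0\le\gamma/2$.
On any other arc $J$ the maps $T,\dots,T^N$ are rotations, and the left-hand side of \eqref{shear} is at most
$$
E(J)=\int_Je_N\,dx+\sum_{0\le i<N}\zeta(T^iJ),\qquad e_N=\max_{0\le n\le N}|(f'-S)^{(n)}|.
$$
By \eqref{cob}, $\int e_N\,dx=o(N)$. Hence $\sum_JE(J)\le\gamma^2N/2$ for large $N$.
So the arcs with $E(J)>\gamma N|J|$ have total length at most $\gamma/2$.

(ii) Fix $\gamma$, and $c$ as in (i) with $(|S|+1)c\le L/2$. Let $\rho<L/4$, let $p$ be large and put $N=\lfloor(p+1)/L\rfloor$.
If $|f^{(n)}(x)-p|\le\rho$, then $NL/(2M)\le n\le N$.
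On a sheared arc $J$ each $f^{(n)}$ with $0\le n\le N$ oscillates by at most $L/2$, while $f^{(n+1)}-f^{(n)}\ge L$.
So all points of $J\cap R(p,\rho)$ have the same index $n$.
For two such points, \eqref{shear} gives $n|S||y-x|\le2\rho+\gamma N|J|\le(4\rho/c+\gamma)N|J|$. Summing over the arcs,
$$
|R(p,\rho)|\le\gamma+\frac{2M}{L|S|}\Bigl(\frac{4\rho}{c}+\gamma\Bigr).
$$
Let $p\to\infty$, then $\rho\to0$, and finally $\gamma\to0$. \qed

\section{Proof of Theorem~\ref{thmult}}

From now on $\Sigma$ is finite, with $k$ elements. For $\phi,\psi\in L^2(X,\mu)$ put
$$
Q_{\phi,\psi}(\lambda)=\int_0^\infty te^{-\lambda t}\Bigl(\int_X\phi\circ T_t\cdot\psi\,d\mu\Bigr)dt=\int_\R\frac{d\sigma_{\phi,\bar\psi}(\xi)}{(\lambda-i\xi)^2}.
$$
This is bilinear in $(\phi,\psi)$. Since the Poisson kernel has integral one,
\begin{equation}\label{Qbound}
\|Q_{\phi,\psi}\|_{1,\eps}\le\|\phi\|_2\|\psi\|_2.
\end{equation}
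Let $\chi_{\tau_0}$ be the indicator function of $\{|\tau|\ge\tau_0\}$. For a test function $\phi$ and $x\in\T$ let
$$
a^\phi(x)=\int_{f(x)}^\infty e^{-\lambda t}\phi(T_t(x,0))\,dt,
$$
regarded as a function of $\lambda$.

\begin{pr}\label{propform}
To each test function $\phi$ and each $\beta\in\Sigma$ one can assign functions $A^\phi_\beta,B^\phi_\beta$ of $\lambda$ so that, for all test functions $\phi,\psi$ and all $\tau_0>0$,
$$
\lim_{\eps\to0}\Bigl\|\chi_{\tau_0}\Bigl(Q_{\phi,\psi}-\frac1{\lambda S}\sum_{\beta\in\Sigma}A_\beta^\phi B_\beta^\psi\Bigr)\Bigr\|_{1,\eps}=0.
$$
Moreover $\|B^\psi_\beta\|_{2,\eps}=O(1)$, and if $T$ is a rotation then $A^\phi_\beta=(1-e^{-\lambda d_\beta})\,a^\phi(\beta)$.
\end{pr}

The proof is given in Section~\ref{secform}. To apply the proposition we need two lemmas.

\begin{lm}\label{lemcrit}
Let $m\ge2$ and $t_n\to+\infty$.
Suppose that for all test functions $\phi_1,\dots,\phi_m,\psi_1,\dots,\psi_m$ and all $\tau_0>0$ there are measurable $m\times m$ matrix functions $K^n$ of $\lambda$, everywhere of rank less than $m$, with
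$$
\|\chi_{\tau_0}(Q_{\phi_i,\psi_j}-K^n_{ij})\|_{1,1/t_n}\to0\qquad(1\le i,j\le m).
$$
Then $\hat\sigma(t_n)\to0$ for every $\sigma$ which occurs $m$ times.
\end{lm}

\begin{proof}
Let $\sigma_{F_i,F_j}=\delta_{ij}\sigma$ and $g(\lambda)=\int(\lambda-i\xi)^{-2}d\sigma(\xi)$. Then $Q_{F_i,\bar F_j}=\delta_{ij}g$.
Given $0<\eta<1$, choose test functions $\phi_i,\psi_j$ within $\eta$ of $F_i,\bar F_j$ in $L^2$.
By \eqref{Qbound}, $\|Q_{\phi_i,\psi_j}-\delta_{ij}g\|_{1,\eps}\le3\eta$.
Applying $g\,\mathrm{Id}-K^n$ to a unit vector in the kernel of $K^n$, we obtain the pointwise bound
$$
|g|\le\sum_{i,j}|\delta_{ij}g-K^n_{ij}|.
$$
Hence $\limsup_n\|\chi_{\tau_0}g\|_{1,1/t_n}\le3m^2\eta$.
On the other hand, $\limsup_{\eps\to0}\|(1-\chi_{\tau_0})g\|_{1,\eps}\le\sigma([-\tau_0,\tau_0])$, and $\sigma$ has no atoms.
As $\eta$ and $\tau_0$ are arbitrary, $\|g\|_{1,1/t_n}\to0$.
Finally, Fourier inversion gives $te^{-\eps t}\hat\sigma(t)=\frac1{2\pi}\int g(\eps+i\tau)e^{i\tau t}d\tau$ for $t>0$.
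With $\eps=1/t$ this yields $|\hat\sigma(t)|\le\frac e2\|g\|_{1,1/t}$.
\end{proof}

The weak limit in the next proof is due to Fr\k{a}czek and Lema\'nczyk \cite{FL04}. We include the argument for completeness.

\begin{lm}\label{lemweak}
Let $T$ be the rotation by $\alpha$, let $\cQ$ be an infinite set of denominators of $\alpha$, and let $m\ge2$.
If some measure occurs $m$ times, then there is a measure $\sigma$ which occurs $m$ times and for which $\hat\sigma(q)$ does not tend to $0$ along $\cQ$.
\end{lm}

\begin{proof}
By the Denjoy--Koksma inequality, the functions $u_q=q-f^{(q)}$, $q\in\cQ$, are bounded by the variation of $f$.
Pass to a subsequence along which their distributions converge to a compactly supported probability measure $P$.
We have $u_q\circ T-u_q=f-f\circ T^q\to0$ almost everywhere.
So for continuous $g$ every weak $L^2$ limit of $g\circ u_q$ is $T$-invariant, and hence equals $\int g\,dP$.
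Therefore the joint distribution of $(x,u_q(x))$ tends to $dx\otimes P$.

For test functions $\phi,\psi$ let $\Gamma(x,y,u)=\int\phi(T_{s+u}(y,0))\psi(x,s)\,ds$.
This function is bounded, and it is continuous at each point with $y$ outside the orbits of $\Sigma$.
Since $T_q(x,s)=T_{s+u_q(x)}(x+q\alpha,0)$,
$$
\int\phi\circ T_q\cdot\psi\,d\mu=\int_\T\Gamma(x,x+q\alpha,u_q(x))\,dx\longrightarrow\iint\phi\circ T_u\cdot\psi\,d\mu\,dP(u).
$$
By density, $\hat\sigma(q)\to\int\hat P\,d\sigma$ for every spectral measure $\sigma=\sigma_{F,F}$.

The function $\hat P$ is entire and $\hat P(0)=1$, so it has at most countably many zeros.
A measure occurring $m$ times has no atoms. It therefore gives positive mass to an interval on which $\hat P$ takes values in an open half-plane not containing $0$.
Its normalized restriction $\sigma$ to this interval satisfies $\int\hat P\,d\sigma\ne0$.
\end{proof}

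\begin{proof}[Proof of Theorem~\ref{thmult}]
The matrix $\bigl(\sum_{\beta\in\Sigma}A_\beta^{\phi_i}B_\beta^{\psi_j}\bigr)_{ij}$ has rank at most $k$.
By Proposition~\ref{propform}, Lemma~\ref{lemcrit} applies with $m=k+1$ and any sequence $t_n\to+\infty$. Thus, for any ergodic interval exchange,
\begin{equation}\label{rajchman}
\text{if $\sigma$ occurs $k+1$ times, then }\lim_{t\to+\infty}\hat\sigma(t)=0.
\end{equation}
If $T$ is a rotation, Lemma~\ref{lemweak} shows that no measure occurs $k+1$ times.
\end{proof}

\subsection{Proof of Proposition~\ref{propform}}\label{secform}

Fix test functions $\phi,\psi$; constants may depend on them. Put
$$
\Phi(x)=\int e^{-\lambda s}\phi(x,s)\,ds,\qquad\Psi(x)=\int e^{\lambda s}\psi(x,s)\,ds.
$$
These are $C^1$ functions on $\T$, and primes will denote derivatives in $x$.
Let $Vg=e^{-\lambda f}\cdot g\circ T$, so that $V^ng=e^{-\lambda f^{(n)}}g\circ T^n$. Write
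$$
a=a^\phi=\sum_{n\ge1}V^n\Phi,\qquad
b(x)=\sum_{j\ge0}e^{-\lambda f^{(j)}(T^{-j}x)}\Psi(T^{-j}x)=\int_{-\infty}^{f(x)}e^{\lambda t}\psi(T_t(x,0))\,dt.
$$
All series in this proof converge geometrically for fixed $\lambda$, because $f\ge L$.
By \eqref{planch}, uniformly in $x$ and in the norm $\|\cdot\|_{2,\eps}$,
\begin{equation}\label{sizes}
a(x),\ b(x)=O(1),\qquad\Phi(x),\ \Phi'(x),\ \Psi(x),\ \Psi'(x)=O(\sqrt\eps).
\end{equation}
For $h\in L^1(\T)$ define
\begin{equation}\label{Idef}
\cI(h)=\int_\T h\,a\,b\,dx=\sum_{n\ge1}\int_\T h^{(n)}\,\Psi\,V^n\Phi\,dx.
\end{equation}
To see the equality, substitute $y=T^jx$ in the term of the last sum which contains $h(T^jx)$.
We write $G_1\approx G_2$ if $\|G_1-G_2\|_{1,\eps}\to0$ as $\eps\to0$.

\smallskip
\textit{Claim 1. $Q_{\phi,\psi}\approx\cI(f)$.}

By invariance of $\mu$,
$$
Q_{\phi,\psi}=\int_X\Bigl(\int_0^\infty e^{-\lambda t}\phi(T_tz)\,dt\Bigr)\Bigl(\int_0^\infty e^{-\lambda t}\psi(T_{-t}z)\,dt\Bigr)d\mu(z).
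$$
At $z=(x,s)$ the two factors are
$$
e^{\lambda s}\Bigl(a(x)+\int_s^{f(x)}e^{-\lambda u}\phi(x,u)\,du\Bigr),\qquad
e^{-\lambda s}\Bigl(b(x)-\int_s^{f(x)}e^{\lambda u}\psi(x,u)\,du\Bigr).
$$
By \eqref{planch} the last two integrals are $O(\sqrt\eps)$ in $\|\cdot\|_{2,\eps}$.
So the product is $a(x)b(x)$, up to an error which is uniformly $O(\sqrt\eps)$ in $\|\cdot\|_{1,\eps}$. Integration over $X$ proves the claim.

\smallskip
\textit{Claim 2. $\cI(f')\approx S\,\cI(f)$.}

By \eqref{sizes}, $\|\cI(h)\|_{1,\eps}\le C\|h\|_{L^1}$.
If $h=g\circ T-g$ with $g$ bounded, then $h^{(n)}=g\circ T^n-g$, and \eqref{Idef} and \eqref{sizes} give
$$
\cI(h)=\int g\,\Phi\,(b-\Psi)\,dx-\int g\,\Psi\,a\,dx\approx0.
$$
By \eqref{cob}, $\cI(h)\approx0$ for every $h\in L^1$ with zero mean. Apply this to $h=f'-Sf$.

\smallskip
\textit{Claim 3. $\lambda\,\cI(f')\approx\sum_{\beta\in\Sigma}A_\beta^\phi B_\beta^\psi$, with $A^\phi_\beta$ and $B^\psi_\beta$ as in \eqref{AB} below.}

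Let $T_-$ and $f_-$ be the left continuous versions of $T$ and $f$. The map $T_-$ is again a bijection of $\T$.
Put $V_-g=e^{-\lambda f_-}\cdot g\circ T_-$, and let $f_-^{(j)}$ denote Birkhoff sums of $f_-$ over $T_-$.
The function $\Psi\,V^n\Phi$ is piecewise absolutely continuous and right continuous, and its left limits are given by $\Psi\,V_-^n\Phi$.
Since its total increment around the circle is zero,
\begin{equation}\label{parts}
\lambda\int(f')^{(n)}\,\Psi\,V^n\Phi\,dx=\int\bigl(\Psi'\,V^n\Phi+\Psi\,V^n(\Phi')\bigr)dx+\sum_{x\in\T}\Psi(x)\bigl((V^n-V^n_-)\Phi\bigr)(x).
\end{equation}
We now sum over $n\ge1$. The left-hand sides add up to $\lambda\cI(f')$.
The integrals on the right add up to $\int\Psi'a\,dx+\int\Phi'(b-\Psi)\,dx$, which is $\approx0$ by \eqref{sizes}.
For the last term we use
$$
V^n-V_-^n=\sum_{i+j=n-1}V_-^j(V-V_-)V^i.
$$
The function $G_i=(V-V_-)V^i\Phi$ vanishes outside $\Sigma$. Therefore
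$$
\sum_{x\in\T}\Psi(x)(V_-^jG_i)(x)=\sum_{\beta\in\Sigma}G_i(\beta)\,e^{-\lambda f_-^{(j)}(T_-^{-j}\beta)}\,\Psi(T_-^{-j}\beta).
$$
Summing over all $i,j\ge0$, we obtain $\sum_\beta A_\beta^\phi B_\beta^\psi$, where
\begin{equation}\label{AB}
A_\beta^\phi=\sum_{i\ge0}G_i(\beta),\qquad
B_\beta^\psi=\sum_{j\ge0}e^{-\lambda f_-^{(j)}(T_-^{-j}\beta)}\,\Psi(T_-^{-j}\beta).
\end{equation}
This proves the claim. The computation is valid also when several points of $\Sigma$ lie on one orbit.

\smallskip
The three claims give the limit in the proposition, because $|\lambda|\ge\tau_0$ wherever $\chi_{\tau_0}\neq0$.
The function $B^\psi_\beta$ is $b(\beta)$ computed with $T_-$ and $f_-$, so $\|B^\psi_\beta\|_{2,\eps}=O(1)$ by \eqref{planch}.
If $T$ is a rotation, then $T_-=T$ and $G_i(\beta)=(1-e^{-\lambda d_\beta})V^{i+1}\Phi(\beta)$. This gives the formula for $A^\phi_\beta$. \qed

\section{Proof of Theorem~\ref{thsimple}}

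Fix $r\geq1$. Suppose that for each $q$ in some sequence tending to infinity we are given closed arcs $J_j=[x_j,x_j+|J_j|]$, $1\le j\le r$, such that
\begin{enumerate}[(C1)]
\item the sets $T^iJ_j$, $0\le i<q$, $1\le j\le r$, are pairwise disjoint and avoid $\Sigma$;
\item $q|J_j|\to w_j>0$, $\sum_jw_j=1$, and $\|T^qx_j-x_j\|=o(1/q)$.
\end{enumerate}
Put $H_j=f^{(q)}(x_j)$. Limits and $o(1)$ refer to $q\to\infty$.

\begin{lm}\label{lemcyl}
If $h\in L^1(\T)$ has zero mean, then $\max_{0\le i\le q}\int_{J_j}|h^{(i)}|\,dx\to0$.
Moreover $H_j/q\to1$ and, uniformly in $0\le i\le q$ and $0\le y\le|J_j|$,
\begin{equation}\label{dilate}
f^{(i)}(x_j+y)=(1+Sy)f^{(i)}(x_j)+o(1).
\end{equation}
\end{lm}

\begin{proof}
With the notation of \eqref{cob}, condition (C1) gives $\int_{J_j}|h^{(i)}|\,dx\le2\|g\|_\infty|J_j|+\|h_1\|_{L^1}$. This proves the first assertion.
Also by (C1), $f^{(i)}$ is absolutely continuous on $J_j$ and oscillates there by at most $\|f'\|_{L^1}$.
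Now take $h=f-1$ to get $H_j/q\to1$, and $h=f'-Sf$ to get \eqref{dilate}.
\end{proof}

\begin{pr}\label{propcyl}
Assume (C1), (C2), and that $H_j-H_1\to v_j\in\R$ for each $j$.
If one of the $2r$ numbers $v_j$, $v_j+Sw_j$ differs from all the others, then $\cT$ has simple spectrum.
\end{pr}

We call these $2r$ numbers the \emph{end values}. For $r=1$ they are $0$ and $S$, so the last hypothesis is automatic.

\begin{proof}[Proof of Theorem~\ref{thsimple}]
\textit{Case (c).}
For a fixed irreducible permutation, almost every $T$ is ergodic \cite{Ma82,Ve82} and has the following property \cite[Theorem~1.4]{Ve84}.
For every $\eta>0$ there are $q$ and an interval $J\subset[0,1)$ such that the sets $T^iJ$, $0\le i<q$, are disjoint intervals on which $T$ is a translation, $q|J|>1-\eta$, and $|J\cap T^qJ|>(1-\eta)|J|$.
As $\eta\to0$ we have $q\to\infty$, since $T$ has no interval of periodic points.
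After shrinking $J$ slightly we get (C1) and (C2) with $r=1$, and Proposition~\ref{propcyl} applies.

\smallskip
\textit{Case (b).}
Take denominators $q$ with $q\|q\alpha\|\to0$. Passing to a subsequence, assume that each $q\beta_l$ converges in $\T$.
Represent the distinct limits by real numbers $y_1<\dots<y_r<y_{r+1}:=y_1+1$.
Let $D_j$ be the sum of the jumps $d_{\beta_l}$ over those $l$ for which $q\beta_l\to y_j$.
Choose $\eta_q\to0$ larger than the sum of $q\|q\alpha\|$ and the distances from the points $q\beta_l$ to their limits. Put
$$
J_j=\Bigl[\frac{y_j+\eta_q}q,\frac{y_{j+1}-\eta_q}q\Bigr].
$$
For $0\le i<q$ the point $i\alpha$ is within $\|q\alpha\|$ of $ip/q$, where $p/q$ is the corresponding convergent.
So (C1) and (C2) hold with $w_j=y_{j+1}-y_j$.

For $2\le j\le r$ consider the gap between $J_{j-1}$ and $J_j$.
Its first $q$ iterates are disjoint and have total length $o(1)$. They contain exactly those $\beta_l$ which contribute to $D_j$.
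So $f^{(q)}$ changes across the gap by $-D_j+o(1)$.
Together with \eqref{dilate}, this shows that the limits $v_j$ exist and that
$$
(v_{j-1}+Sw_{j-1})-v_j=D_j.
$$
Since $\sum_jD_j=S$, the same relation holds for $j=1$, with indices taken modulo $r$.

Form a multigraph whose vertices are the distinct end values, with one edge joining $v_{j-1}+Sw_{j-1}$ to $v_j$ for each $j$.
If every end value were repeated, every vertex would have degree at least two. The graph would then contain a cycle, possibly a loop.
This would give $\sum\pm D_j=0$ over a non-empty set of indices, contrary to the hypothesis on the jumps.
So Proposition~\ref{propcyl} applies.

\smallskip
\textit{Case (a), unbounded type.}
Fix a sequence of denominators with $q\|q\alpha\|\to0$.
By Weyl's metric theorem, along this sequence $(q\beta_1,\dots,q\beta_k)$ is equidistributed in $\T^k$ for almost every $(\beta_1,\dots,\beta_k)$.
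In particular it tends to $0$ along a subsequence.
The construction in case (b) then has $r=1$, and no condition on the jumps is needed.

\smallskip
\textit{Case (a), bounded type.}
With $q$ running over all denominators, let
$$
\Theta(\beta_1,\dots,\beta_k)=\liminf_{q\to\infty}\ \max_l\ \min_{n\in\Z}\Bigl(\frac{|n|}q+q\|\beta_l-\beta_1-n\alpha\|\Bigr).
$$
This function does not change when $\alpha$ is added to one coordinate. By ergodicity it is constant almost everywhere.
For $0<\eta<1/4$, the arcs of radius $\eta/q$ around $n\alpha$, $0\le n\le\eta q$, are disjoint by \eqref{cf}.
So for each $q$ the maximum above is at most $2\eta$ on a set of measure at least $(2\eta^2)^{k-1}$.
Hence $\Theta\le2\eta$ on a set of positive measure, and therefore $\Theta=0$ almost everywhere.

Assume that $\Theta(\beta_1,\dots,\beta_k)=0$.
Along some infinite set $\cQ$ of denominators there are integers $n_l=o(q)$ with $\|\beta_l-\beta_1-n_l\alpha\|=o(1/q)$. Put
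$$
n_*=1+\max_l|n_l|,\qquad y=\beta_1+n_*\alpha,\qquad z_l=\beta_l+(n_*-n_l)\alpha,
$$
so that $\|z_l-y\|=o(1/q)$. Fix an integer $K$.
For $0\le i<Kq$ and any $l'$ we have $1\le i+n_*-n_{l'}\le(K+1)q$ when $q$ is large. As $\alpha$ has bounded type,
$$
\|y+i\alpha-\beta_{l'}\|\ge\|(i+n_*-n_{l'})\alpha\|-o(1/q)\ge c_K/q
$$
for some $c_K>0$. So the first $Kq$ iterates of the short arc between $y$ and $z_l$ avoid $\Sigma$.
By \eqref{cf} they cover each point at most $K$ times, and their union has measure $o(1)$.
Since $f'\in L^1$, we get $\max_{0\le i\le Kq}|f^{(i)}(z_l)-f^{(i)}(y)|\to0$.

Consequently, for a test function $\phi$, the difference $\phi(T_t(z_l,0))-\phi(T_t(y,0))$ tends to $0$ uniformly in $0\le t\le LKq$.
As $K$ is arbitrary, \eqref{planch} gives $\|a^\phi(z_l)-a^\phi(y)\|_{2,1/q}\to0$.
Next let $\omega_l=\exp(-\lambda f^{(n_*-n_l)}(\beta_l))$, so that $|\omega_l|\le1$.
The function $a^\phi(\beta_l)-\omega_la^\phi(z_l)$ is the Laplace transform of a bounded function supported in $[0,2n_*M]$, and $n_*=o(q)$. Therefore
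$$
\|a^\phi(\beta_l)-\omega_la^\phi(y)\|_{2,1/q}\to0.
$$
By Proposition~\ref{propform}, $\chi_{\tau_0}Q_{\phi,\psi}$ differs by $o(1)$, in the norm $\|\cdot\|_{1,1/q}$, from
$$
\chi_{\tau_0}\,a^\phi(y)\cdot\frac1{\lambda S}\sum_l(1-e^{-\lambda d_{\beta_l}})\,\omega_lB^\psi_{\beta_l}.
$$
This expression has rank at most one in $(\phi,\psi)$.
Lemmas~\ref{lemcrit} and~\ref{lemweak} with $m=2$ now show that no measure occurs twice.
\end{proof}

\subsection{Proof of Proposition~\ref{propcyl}}

Suppose that $\sigma$ occurs twice, with functions $F_1,F_2$.
Let $0<\eta<1$, and let $\phi=(\phi_1,\phi_2)$ be a column of test functions with $\|\phi_i-F_i\|_2<\eta$.
The entries of the matrix measure $\Lambda=(\sigma_{\phi_i,\phi_{i'}})_{i,i'}$ are within $3\eta$ of those of $\sigma\,\mathrm{Id}$ in total variation.

\smallskip
\textit{Step 1: a periodic model.}
Let $W_j\colon\R\to\C^2$ be the $H_j$-periodic function equal to $\phi(T_t(x_j,0))$ for $0\le t<H_j$. Its Lipschitz constant is bounded independently of $q$.
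Let $x=x_j+y\in J_j$. If $t=f^{(i)}(x)+s$ with $0\le i\le q$ and $0\le s\le M$, then \eqref{dilate} gives $(1-Sy)t=f^{(i)}(x_j)+s+o(1)$.
Since $\phi$ is uniformly continuous and vanishes near the base and the roof, we obtain
\begin{equation}\label{model}
\phi(T_t(x,0))=W_j((1-Sy)t)+o(1)
\end{equation}
uniformly in $0\le t\le f^{(q)}(x)$. Moreover $(1-Sy)f^{(q)}(x)=H_j+o(1)$.
By (C2), $T^q$ moves the points of $J_j$ by $o(1/q)$.
So for each fixed $K$, \eqref{model} holds uniformly in $0\le t\le Kq$ for all $y$ outside a set of measure $o(1/q)$.

On the disjoint union of the cylinders $[0,|J_j|]\times\R/H_j\Z$, with measure $dy\,ds$, consider the flow $(y,s)\mapsto(y,s+(1-Sy)t)$ and the function $W(y,s)=W_j(s)$.
Write $W_j(s)=\sum_\ell c_{j,\ell}\,e^{2\pi i\ell s/H_j}$ with $c_{j,\ell}\in\C^2$. The matrix spectral measure of $W$ is
\begin{equation}\label{Lq}
\Lambda_q=\sum_{j=1}^r\sum_{\ell\in\Z}H_j|J_j|\;c_{j,\ell}c_{j,\ell}^*\;\upsilon_{j,\ell},
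\end{equation}
where $\upsilon_{j,\ell}$ is the uniform probability measure on the segment with ends $2\pi\ell/H_j$ and $2\pi\ell(1-S|J_j|)/H_j$.

\smallskip
\textit{Step 2: if $|\theta_q|\le1$ and $\theta_q\colon\R\to\C$ has Lipschitz constant $O(q)$, then}
\begin{equation}\label{compare}
\int\theta_q\,d\Lambda_q-\int\theta_q\,d\Lambda\to0.
\end{equation}

Let $P_\eps(\tau)=\frac\eps\pi(\eps^2+\tau^2)^{-1}$ and $G(z)=\int_0^\infty e^{-\lambda t}\phi(T_tz)\,dt$. By the spectral theorem,
$$
(P_\eps*\Lambda)(\tau)=\frac\eps\pi\int_XG(z)G(z)^*\,d\mu(z).
$$
The same formula holds for $\Lambda_q$, with the model flow and $W$.
Map the $j$-th cylinder to $X$ by $(y,s)\mapsto T_{s/(1-Sy)}(x_j+y,0)$, $0\le s<H_j$.
By Lemma~\ref{lemcyl}, the image of $dy\,ds$ is within $o(1)$, in total variation, of the restriction of $\mu$ to the set $Z_j$ of points lying over $\bigcup_{0\le i<q}T^iJ_j$.
The sets $Z_j$ are disjoint, and $\mu(Z_j)\to w_j$.

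Take $\eps=c/q$ with $c>0$ fixed.
The norms $\|G(z)\|_{2,\eps}$ are uniformly bounded, and so are their analogues in the model.
By \eqref{model} and \eqref{planch}, corresponding Laplace transforms differ by $o(1)$ in this norm, outside a set of points of measure $o(1)$.
Hence $P_\eps*(\Lambda_q-\Lambda)\to0$ in $L^1(\R)$.
Finally, $\|\theta_q-P_{c/q}*\theta_q\|_\infty\to0$ as $c\to0$, uniformly in $q$, and the masses of $\Lambda_q$ are bounded. This proves \eqref{compare}.

\smallskip
\textit{Step 3: a jump of rank one.}
The ends of the segments in \eqref{Lq} form $2r$ arithmetic progressions $\frac{2\pi}{h_e}\Z$, $1\le e\le 2r$, where $h_e$ is one of the numbers $H_j$, $H_j/(1-S|J_j|)$.
The differences $h_e-H_1$ converge to the end values, which we now denote by $u_e$.
Fix an index $e$ for which $u_e$ is not repeated, and let $j$ be the index of its cylinder.

Since $\sigma$ has no atoms, there is a compact interval $I$ with $\sigma(I)>0$ such that $\xi(u_{e'}-u_e)\notin2\pi\Z$ for all $\xi\in I$ and $e'\neq e$. In particular $0\notin I$.
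Let $\xi_\ell=2\pi\ell/h_e$. For $\xi_\ell\in I$ we have
$$
\xi_\ell h_{e'}=2\pi\ell+\xi_\ell(u_{e'}-u_e)+o(1).
$$
So there is $0<c_1<1$ such that, for large $q$, each $\xi_\ell\in I$ is at distance more than $c_1/q$ from the other $2r-1$ progressions.
Within distance $c_1/q$ of such a point $\xi_\ell$, the measure $\Lambda_q$ has a density which is constant on either side of $\xi_\ell$. Its jump at $\xi_\ell$ is
$$
\pm\frac{H_j^2}{2\pi|\ell S|}\,c_{j,\ell}c_{j,\ell}^*.
$$
Fix an odd Lipschitz function $\theta$ supported in $[-c_1,c_1]$, positive on $(0,c_1)$, with $|\theta|\le1$.
For complex numbers $\omega_\ell$ of modulus one let $\theta_q(\xi)=\sum_{\xi_\ell\in I}\omega_\ell\,\theta(q(\xi-\xi_\ell))$. The summands have disjoint supports, and
$$
\int\theta_q\,d\Lambda_q=\sum_{\xi_\ell\in I}\omega_\ell\,\gamma_\ell\,c_{j,\ell}c_{j,\ell}^*.
$$
Here the $\gamma_\ell$ are real, and $|\gamma_\ell|\ge c_2>0$ with $c_2$ independent of $q$, $\eta$ and $\phi$.

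Write $c_{j,\ell}=(p_\ell,p'_\ell)$.
By \eqref{compare}, the off-diagonal entry of this matrix is at most $3\eta+o(1)$ in modulus, and the difference of its diagonal entries is at most $6\eta+o(1)$.
Choosing the $\omega_\ell$ suitably in each of the two cases, we get
$$
c_2\sum_{\xi_\ell\in I}|p_\ell p'_\ell|\le3\eta+o(1),\qquad
c_2\sum_{\xi_\ell\in I}\bigl||p_\ell|^2-|p'_\ell|^2\bigr|\le6\eta+o(1).
$$
Since $|p|^2+|p'|^2\le2|pp'|+\bigl||p|^2-|p'|^2\bigr|$, it follows that
\begin{equation}\label{upper}
\limsup_{q\to\infty}\sum_{\xi_\ell\in I}|c_{j,\ell}|^2\le12\eta/c_2.
\end{equation}

\smallskip
\textit{Step 4: the contradiction.}
The Fourier transform of the measure $\sum_\ell|c_{j,\ell}|^2\delta_{2\pi\ell/H_j}$ at $t$ is the mean over $s$ of $\langle W_j(s+t),W_j(s)\rangle$.
For fixed $t\ge0$, by \eqref{model} this differs by $o(1)$ from the mean of $\langle\phi\circ T_t,\phi\rangle$ over $Z_j$.
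The mean over $Z_j$ of any bounded function tends to its mean over $X$, by Lemma~\ref{lemcyl} applied to its integrals along the vertical fibres.
So these measures converge weakly to the trace of $\Lambda$.
As $h_e/H_j\to1$ and $\sigma$ has no atoms,
$$
\liminf_{q\to\infty}\sum_{\xi_\ell\in I}|c_{j,\ell}|^2\ge2\sigma(I)-6\eta.
$$
For small $\eta$ this contradicts \eqref{upper}. \qed

\section{Concluding remarks}

We have not determined the multiplicity of every von Neumann flow over a rotation.
For $k\ge2$ and parameters outside Theorem~\ref{thsimple}, we know only that it lies between $1$ and $k$. We have no example in which it exceeds $1$.

Over interval exchanges the spectrum need not be simple.
An ergodic extension of a rotation by a step cocycle with values in a finite group $G$ (see \cite{Ve75}) is an interval exchange.
The group $G$ acts freely and commutes with the special flow under the lifted roof function.
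So the multiplicity is at least the largest dimension of an irreducible representation of $G$; compare \cite{Ro}.
For an arbitrary ergodic interval exchange, \eqref{rajchman} bounds the multiplicity by $\#\Sigma$ outside the part of the spectrum on which correlations decay. We do not know whether that part is always trivial.

Finally, the assumption $S\ne0$ cannot be dropped from Theorem~\ref{thrank}. Under a constant roof over a rotation the flow has discrete spectrum and rank one.

\begin{thebibliography}{ILM99}

\bibitem[FU12]{FU12} G.~Forni, C.~Ulcigrai, \textit{Time-changes of horocycle flows}, J. Mod. Dyn. \textbf{6} (2012), 251--273.

\bibitem[FL04]{FL04} K.~Fr\k{a}czek, M.~Lema\'nczyk, \textit{A class of special flows over irrational rotations which is disjoint from mixing flows}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 1083--1095.

\bibitem[FL06]{FL06} K.~Fr\k{a}czek, M.~Lema\'nczyk, \textit{On mild mixing of special flows over irrational rotations under piecewise smooth functions}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 719--738.

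\bibitem[Gu98]{Gu} M.~Guenais, \textit{Une majoration de la multiplicit\'e spectrale d'op\'erateurs associ\'es \`a des cocycles r\'eguliers}, Israel J. Math. \textbf{105} (1998), 263--284.

\bibitem[ILM99]{ILM99} A.~Iwanik, M.~Lema\'nczyk, C.~Mauduit, \textit{Piecewise absolutely continuous cocycles over irrational rotations}, J. London Math. Soc. (2) \textbf{59} (1999), 171--187.

\bibitem[ILR93]{ILR93} A.~Iwanik, M.~Lema\'nczyk, D.~Rudolph, \textit{Absolutely continuous cocycles over irrational rotations}, Israel J. Math. \textbf{83} (1993), 73--95.

\bibitem[KL20]{KL} A.~Kanigowski, M.~Lema\'nczyk, \textit{Spectral theory of dynamical systems}, arXiv:2006.11616.

\bibitem[KS16a]{KS} A.~Kanigowski, A.~Solomko, \textit{On rank of von Neumann special flows}, arXiv:1608.05596.

\bibitem[KS16b]{KS2} A.~Kanigowski, A.~Solomko, \textit{On isomorphism problem for von Neumann flows with one discontinuity}, arXiv:1610.02712.

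\bibitem[KSt67]{KaSt} A.~Katok, A.~Stepin, \textit{Approximations in ergodic theory}, Russian Math. Surveys \textbf{22} (1967), no.~5, 77--102.

\bibitem[Ki88]{Ki} J.~King, \textit{Joining-rank and the structure of finite rank mixing transformations}, J. Analyse Math. \textbf{51} (1988), 182--227.

\bibitem[Ko72]{Ko72} A.~V.~Ko\v{c}ergin, \textit{On the absence of mixing in special flows over the rotation of a circle and in flows on a two-dimensional torus}, Dokl. Akad. Nauk SSSR \textbf{205} (1972).

\bibitem[Ma82]{Ma82} H.~Masur, \textit{Interval exchange transformations and measured foliations}, Ann. of Math. (2) \textbf{115} (1982), 169--200.

\bibitem[vN32]{vN32} J.~von~Neumann, \textit{Zur Operatorenmethode in der klassischen Mechanik}, Ann. of Math. (2) \textbf{33} (1932), 587--642.

\bibitem[Pu67]{Pu} C.~R.~Putnam, \textit{Commutation Properties of Hilbert Space Operators and Related Topics}, Springer, 1967.

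\bibitem[Ro88]{Ro} E.~A.~Robinson, \textit{Non-abelian extensions have nonsimple spectrum}, Compositio Math. \textbf{65} (1988), 155--170.

\bibitem[Sh25]{Sh} M.~Sheng, \textit{Spectral orthogonality of special flows}, arXiv:2511.20825.

\bibitem[Ve75]{Ve75} W.~A.~Veech, \textit{Finite group extensions of irrational rotations}, Israel J. Math. \textbf{21} (1975), 240--259.

\bibitem[Ve82]{Ve82} W.~A.~Veech, \textit{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. (2) \textbf{115} (1982), 201--242.

\bibitem[Ve84]{Ve84} W.~A.~Veech, \textit{The metric theory of interval exchange transformations I. Generic spectral properties}, Amer. J. Math. \textbf{106} (1984), 1331--1359.

\end{thebibliography}

\end{document}
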